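\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\one{\mathbf{1}}
\newcommand\loc{\mathrm{loc}}
\newcommand\av[1]{\left\langle #1\right\rangle}

\title[Fronts of the reactive Boussinesq system]{Traveling waves and pulsating fronts of the reactive Boussinesq system in three-dimensional channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The reactive Boussinesq system couples a reaction--diffusion equation with the Navier--Stokes equations through buoyancy, and has no comparison principle. In three-dimensional channels, its traveling waves were known to exist only under a smallness condition. We remove this condition by adapting a fixed point method developed for non-cooperative Fisher--KPP systems. For straight or periodic channels, and for all Rayleigh and Prandtl numbers, we exhibit a speed such that: weak solutions with front-like data do not spread faster; if the reaction is monostable, every larger or equal speed is that of a pulsating front; if it is of ignition type, there is a pulsating front with a smaller or equal speed. In straight channels, the fronts can be chosen to be classical traveling waves.
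\end{abstract}

\maketitle

\section{Introduction}

\subsection{General framework}
We study the system
\begin{equation}\label{B}\tag{B}
\begin{dcases}
\partial_tT+u\cdot\nabla T-\Delta T=f(T) & \text{in }\Sigma,\\
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=T\rho,\quad \nabla\cdot u=0 & \text{in }\Sigma,\\
\partial_{\mathbf n}T=0,\quad u=0 & \text{on }\partial\Sigma,
\end{dcases}
\end{equation}
where $T\in[0,1]$ is a temperature, $u$ a velocity, $p$ a pressure, and $\Sigma\subset\R^n$ a channel, with $n\in\{2,3\}$. Points of $\Sigma$ are written $(x,y)\in\R\times\R^{n-1}$. We assume the following throughout.
\begin{enumerate}[label=$(\mathsf{A}_{\arabic*})$]
\item The channel is \emph{periodic}. There is a smooth bounded connected open set $\omega\subset\R^{n-1}$ such that $\overline\Sigma$ is the image of $\R\times\overline\omega$ under a smooth diffeomorphism $(x,y)\mapsto(x,\Psi(x,y))$, where $\Psi$ is $L$-periodic in $x$. The channel is \emph{straight} if $\Sigma=\R\times\omega$.
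\item The viscosity $\nu>0$ and the buoyancy vector $\rho=(\rho_1,\rho')\in\R\times\R^{n-1}$ are arbitrary.
\item The function $f$ is Lipschitz-continuous on $[0,1]$ and differentiable at $1$. For some $\theta_0\in[0,1)$, it vanishes on $[0,\theta_0]\cup\{1\}$ and is positive on $(\theta_0,1)$. It is \emph{monostable} if $\theta_0=0$ and of \emph{ignition type} otherwise.
\end{enumerate}
In these units $\nu$ is the Prandtl number, and $|\rho|/\nu$ is proportional to the Rayleigh number.

\subsection{Organization of the paper}
This section continues with earlier work, definitions and statements. Section 2 collects the estimates used throughout. Sections 3 to 6 prove the four results in the order in which they are stated.

\subsection{State of the art}
When the flow is prescribed, the equation for $T$ satisfies the comparison principle, and its fronts are well understood in cylinders \cite{BN} and in periodic domains \cite{BH}. Buoyancy makes the flow a nonlocal, non-monotone function of $T$. For the coupled system, bounds on the burning rate in two-dimensional strips were obtained in \cite{CKR}, and convective waves were found by bifurcation in \cite{TV}. Away from bifurcation points, fronts have been constructed, for ignition reactions, in the following cases:
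\begin{itemize}
\item $n=2$, straight channel, stress-free walls (Berestycki, Constantin and Ryzhik \cite{BCR});
\item $n=2$, straight channel, no-slip walls (Constantin, Lewicka and Ryzhik \cite{CLR});
\item straight channel in any dimension, Stokes equations instead of Navier--Stokes equations (Lewicka \cite{Le});
\item $n=3$, straight channel, either without the term $u\cdot\nabla u$ or under an explicit smallness condition relating the cross-section to the Rayleigh and Prandtl numbers (Lewicka and Mucha \cite{LM});
\item $n=2$, periodic channel, stress-free walls, linearized fluid equations (Henderson \cite{He}).
\end{itemize}
These works leave two problems open. Does the full three-dimensional system have traveling waves without the condition of \cite{LM}? Do pulsating fronts exist for the full Navier--Stokes equations, or in dimension three? We know of no later progress on either question, and we answer both in the affirmative.

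\subsection{Motivations}
System \eqref{B} is the simplest model of a flame, or of an autocatalytic front, whose products are lighter than its reactants. Buoyancy bends the front and can accelerate it substantially \cite{VR}. This happens when the Rayleigh number is large, which is the regime that a smallness condition excludes.

\subsection{Notations}
Integrals without a specified domain are over $\Sigma$, and $\|\cdot\|$ is the norm of $L^2(\Sigma)$. The cross-section at abscissa $x$ is $\omega_x$, and $m=L^{-1}\int_0^L|\omega_x|\,dx$ is its mean area. For a function $z$ on $\Sigma$, we set
\[
\overline z(x)=\frac1{|\omega|}\int_\omega z(x,\Psi(x,y))\,dy .
\]
Let $\mathcal V$ be the space of smooth divergence-free fields with compact support in $\Sigma$. Its completions for the norms $\|v\|$ and $\|\nabla v\|$ are $H$ and $V$. The first component of $v$ is $v_1$. The spaces $L^2_\lambda$ and $H^1_\lambda$ are taken with the weight $e^{\lambda x}$. The mean of a function of time over a period is $\av{\cdot}$. Finally,
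\[
K=\sup_{0<s\le1}\frac{f(s)}s,\qquad g(s)=\frac{f(s)}{1-s},\qquad g_0=\max_{[0,1]}g,
\]
where $g$ is extended continuously at $s=1$.

\subsection{Weak solutions and fronts}

\begin{defi}
A pair $(T,u)$ is a \emph{weak solution} of \eqref{B} on a time interval $I$ if:
\begin{enumerate}
\item $0\le T\le1$;
\item $\nabla T\in L^2(J\times\Sigma)$ and $u\in L^\infty(J;H)\cap L^2(J;V)$ for all bounded $J\subset I$;
\item the equation for $T$ holds against test functions in $C_c^\infty(\mathring I\times\overline\Sigma)$, and the equation for $u$ holds against divergence-free fields in $C_c^\infty(\mathring I\times\Sigma)$.
\end{enumerate}
\end{defi}

\begin{defi}
A weak solution on $\R$ is a \emph{pulsating front with speed $c>0$ connecting $\theta_-$ to $\theta_+$} if
\begin{equation}\label{puls}
(T,u)(t+L/c,x+L,y)=(T,u)(t,x,y)
\end{equation}
and $T(t,x\pm iL,y)\to\theta_\pm$ in $L^2_\loc(\R\times\overline\Sigma)$ as the integer $i$ tends to $+\infty$.
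\end{defi}

\begin{defi}
In a straight channel, a \emph{traveling wave with speed $c$ connecting $\theta_-$ to $\theta_+$} is a classical solution that depends only on $(x-ct,y)$ and such that $(T,u)\to(\theta_\pm,0)$ as $x-ct\to\pm\infty$, uniformly in $y$.
\end{defi}

\subsection{Main result}
Let $C_1,C_2$ be the constants of Lemma \ref{lem:channel} below, which depend only on $\Sigma$. Set
\[
R=C_2\sqrt{\frac m2}\,\frac{|\rho|}\nu,\qquad \Gamma=C_1R,\qquad B(c)=2+\Gamma\sqrt c ,
\]
and let $c^\star$ be the unique positive solution of
\begin{equation}\label{cstar}
c^\star=\sqrt K\,B(c^\star).
\end{equation}
Then $2\sqrt K\le c^\star\le4\sqrt K+K\Gamma^2$, and $c>\sqrt KB(c)$ for all $c>c^\star$.

\begin{thm}\label{thm:spread}
Let $(T,u)$ be a weak solution on $[0,+\infty)$ such that, for some $x_0>0$, $T(0,\cdot)=1$ for $x<-x_0$ and $T(0,\cdot)=0$ for $x>x_0$. Assume Leray's energy inequality
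\[
\frac12\|u(t)\|^2+\nu\int_0^t\|\nabla u\|^2\le\frac12\|u(0)\|^2+\int_0^t\!\!\int T\rho\cdot u\qquad\text{for all }t>0 .
\]
Then, for every $c>c^\star$, $\int_{\{x>ct\}}T(t)^2\to0$ as $t\to+\infty$.
\end{thm}

\begin{thm}\label{thm:mono}
Assume that $f$ is monostable. Then, for every $c\ge c^\star$, there is a pulsating front with speed $c$ connecting $1$ to $0$.
\end{thm}

\begin{thm}\label{thm:ign}
Assume that $f$ is of ignition type. Then there is a pulsating front with a speed $c\in[c_\star,c^\star]$ connecting some $\theta_-\in(0,\theta_0]\cup\{1\}$ to $0$. Here $c_\star>0$ depends only on $\Sigma$ and $f$.
\end{thm}

\begin{cor}\label{cor:straight}
If the channel is straight, the fronts of Theorems \ref{thm:mono} and \ref{thm:ign} can be chosen to be traveling waves. If moreover $\rho'\ne0$, their temperature depends on $y$.
\end{cor}

\subsection{Comments}
The construction follows the scheme that Girardin and Nadin \cite{GN} use for non-cooperative Fisher--KPP systems, and which they trace back to \cite{Gi,BNPR}. The terms that destroy the comparison principle are frozen in a convex set. The resulting linear problems are solved in the pulsating class, with bounds valid for every frozen coefficient. Schauder's theorem closes the loop in a truncated setting, and the truncation is then removed. Here we freeze the flow and the reaction rate. A three-dimensional Navier--Stokes flow has no usable pointwise bound, so the order interval of \cite{GN} becomes an energy ball, and its exponential super-solution becomes a weighted norm.

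The energy estimates give $\|\nabla u\|^2\lesssim c$. Earlier constructions bound $c$ in terms of $\|u\|_{L^\infty}$. In dimension three, the regularity theory bounds this norm by a quantity quadratic in $\|\nabla u\|$, and the loop closes only if a constant is small. We use instead the fact that the flow has zero flux through each cross-section. This gives $c\lesssim1+\|\nabla u\|\lesssim1+\sqrt c$, whatever the constants, and requires no regularity of $u$.

Several ingredients are borrowed. The removal of the hydrostatic pressure and the energy estimates are those of \cite{CKR,BCR,CLR}. The exponential weights are Davies's \cite{Da}. The principle that an incompressible drift should be measured through its stream function, which lies behind \eqref{flux}, goes back at least to Osada \cite{Os}. The lower bound on the speed adapts \cite{CKOR}. Selecting the speed by a normalization is classical \cite{BNS}.

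Three limitations should be noted. In non-straight channels, the fronts are only shown to be weak solutions. The alternative $\theta_-\in(0,\theta_0]\cup\{1\}$ is already present in dimension two \cite{BCR,CLR}, where $\theta_-=1$ is obtained under an additional condition on $f$; we do not decide it. Finally, $c^\star$ is not claimed to be the minimal speed in general. It is the minimal speed when the channel is straight, $\rho=0$ and $K=f'(0)$.

\section{Preliminaries}

\subsection{Two inequalities in the channel}
Every $v\in V$ satisfies $\|v\|+\|v\|_{L^6}\le C\|\nabla v\|$. By the divergence theorem and density, it also satisfies $\int_{\omega_x}v_1=0$ for all $x$.

\begin{lem}\label{lem:channel}
There exist $C_1,C_2>0$ such that, for $z\in H^1_\loc(\overline\Sigma)$, $v\in V$ and almost all $x$,
\begin{equation}\label{flux}
\left|\int_{\omega_x}v_1z^2\right|\le C_1\|\nabla v\|\,\|z\|_{L^2(\omega_x)}\|\nabla z\|_{L^2(\omega_x)},
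\end{equation}
and, if $v\in\mathcal V$,
\begin{equation}\label{force}
\left|\int z\rho\cdot v\right|\le C_2|\rho|\,\|\nabla z\|\,\|\nabla v\| .
\end{equation}
\end{lem}

When $\nabla z\in L^2(\Sigma)$, the integral in \eqref{force} is extended to $v\in V$ by density.

\begin{proof}
Since $v_1$ has zero mean on $\omega_x$,
\[
\left|\int_{\omega_x}v_1z^2\right|=\left|\int_{\omega_x}v_1(z-\overline z)(z+\overline z)\right|\le\|v\|_{L^4(\omega_x)}\|z-\overline z\|_{L^4(\omega_x)}\|z+\overline z\|_{L^2(\omega_x)} .
\]
As $n\le3$, the trace theorem bounds the first factor by $C\|\nabla v\|$. The Poincar\'e--Sobolev inequality on $\omega$ bounds the second by $C\|\nabla z\|_{L^2(\omega_x)}$. The third is at most $C\|z\|_{L^2(\omega_x)}$. The constants are uniform in $x$ by periodicity, and \eqref{flux} follows.

Let $q=\rho_1\int_0^x\overline z+(\rho'\cdot y)\overline z(x)$. Then $\int\nabla q\cdot v=0$, and
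\begin{equation}\label{hydro}
z\rho-\nabla q=(z-\overline z)\rho-(\rho'\cdot y)\,\overline z'(x)\,e_1 .
\end{equation}
Since $\|z-\overline z\|+\|\overline z'\|\le C\|\nabla z\|$, we obtain \eqref{force}.
\end{proof}

\subsection{Estimates on the temperature}
Given $w\in L^2(0,t_1;V)$, we consider weak solutions of
\begin{equation}\label{heat}
\partial_tz+w\cdot\nabla z-\Delta z=h\quad\text{in }(0,t_1)\times\Sigma,\qquad\partial_{\mathbf n}z=0 .
\end{equation}
We write $b(t)=2+C_1\|\nabla w(t)\|$.

\begin{lem}\label{lem:weight}
Let $\psi=\psi(x)>0$ be locally Lipschitz-continuous, with $|\psi'|\le\lambda\psi$. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $z$ and $h$ are bounded, $\nabla z\in L^2((0,t_1)\times\Sigma)$, and $\psi$ is integrable;
\item $\psi=e^{\lambda x}$, $w\in L^2_tL^\infty$, $z\in L^\infty_tL^2_\lambda\cap L^2_tH^1_\lambda$, and $h\in L^2_tL^2_\lambda$.
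\end{enumerate}
Then $E=\int\psi z^2$ and $D=\int\psi|\nabla z|^2$ satisfy
\begin{align}
E'&\le\frac{\lambda^2b^2}8E+2\int\psi hz,\label{w1}\\
E'+D&\le\frac{\lambda^2b^2}4E+2\int\psi hz.\label{w2}
\end{align}
\end{lem}

\begin{proof}
In both cases $\sqrt\psi\,wz$ is square integrable in space and time, so $\psi z$ is an admissible test function. It gives
\[
E'+2D=-2\int\psi'z\,\partial_xz+\int\psi'w_1z^2+2\int\psi hz .
\]
By \eqref{flux} and the Cauchy--Schwarz inequality, the first two terms on the right sum to at most $\lambda b\sqrt{ED}$. Young's inequality gives both estimates.
\end{proof}

Let $\Phi(s)=s-s^2/2$, so that $0\le\Phi(s)\le\min(s,1/2)$ on $[0,1]$. Let $\psi_r(x)=(1-|x|/r)_+^2$.

\begin{lem}\label{lem:diss}
Let $z\in L^2_tH^1_\loc(\overline\Sigma)$ solve \eqref{heat}, with $0\le z\le1$ and $h\ge0$ bounded. Then
\[
\int_0^{t_1}\|\nabla z\|^2\le\limsup_{r\to+\infty}\int\psi_r\big(\Phi(z(t_1))-\Phi(z(0))\big).
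\]
If the right-hand side is finite, then also
\[
\int_0^{t_1}\!\!\int h\le\limsup_{r\to+\infty}\int\psi_r\big(z(t_1)-z(0)\big).
\]
\end{lem}

\begin{proof}
Testing with $\psi_r(1-z)$ gives
\[
\frac d{dt}\int\psi_r\Phi(z)=\int\psi_r\big(|\nabla z|^2+h(1-z)\big)+\int\psi_r'\big(w_1\Phi(z)-(1-z)\partial_xz\big).
\]
We have $\int\psi_r'^2\le\int_{\{|x|<r\}}\psi_r'^2/\psi_r\le C/r$. The last integral is therefore bounded by $Cr^{-1/2}(\|w\|+\|\sqrt{\psi_r}\nabla z\|)$. We integrate in time, absorb this term, and let $r\to+\infty$. The second inequality follows in the same way from
\[
\frac d{dt}\int\psi_rz=\int\psi_rh+\int\psi_r'(w_1z-\partial_xz).\qedhere
\]
\end{proof}

\subsection{Compactness}
The fluid equation with a frozen drift is
\begin{equation}\label{oseen}
\partial_tu+w\cdot\nabla u-\nu\Delta u+\nabla p=T\rho,\qquad u(t)\in V .
\end{equation}

\begin{lem}\label{lem:compact}
Let $J$ be a compact time interval. Let $T_j$, with values in $[0,1]$, solve \eqref{heat} with data $(w_j,h_j)$, and let $u_j$ solve \eqref{oseen} with data $(w_j,T_j)$. Assume that $h_j$ is bounded in $L^\infty$, $\nabla T_j$ in $L^2(J\times\Sigma)$, $w_j$ in $L^2(J;V)$, and $u_j$ in $L^\infty(J;H)\cap L^2(J;V)$.

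Then a subsequence of $(T_j,u_j)$ converges strongly in $L^2_\loc(J\times\overline\Sigma)$, and weakly in $L^2_\loc(\overline\Sigma)$ at each time. The limit solves the same equations with the weak limits of $w_j$ and $h_j$.
\end{lem}

\begin{proof}
For any smooth compactly supported $\zeta(x)$, the derivative $\partial_t(\zeta T_j)$ is bounded in $L^2(J;H^1(\Sigma)')$. The Aubin--Lions lemma then applies to $T_j$. For $\phi\in V$,
\[
\left|\int(w_j\cdot\nabla u_j)\cdot\phi\right|\le\|w_j\|_{L^6}\|u_j\|_{L^3}\|\nabla\phi\|\le C\|\nabla w_j\|\,\|\nabla u_j\|^{1/2}\|\nabla\phi\| .
\]
Together with \eqref{force}, this bounds $\partial_tu_j$ in $L^{4/3}(J;V')$. Hence
\[
\|u_j(t+s)-u_j(t)\|^2\le C|s|^{1/4}\big(\|\nabla u_j(t+s)\|+\|\nabla u_j(t)\|\big),
\]
and the Riesz--Kolmogorov criterion gives strong local compactness. The bounds on the time derivatives give the weak convergence at each time. The terms $w_jT_j$ and $w_j\otimes u_j$ are products of a weakly and a strongly convergent sequence, so they pass to the limit.
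\end{proof}

\section{Proof of Theorem \ref{thm:spread}}

Let $\lambda=4\sqrt K/B(c^\star)$. By \eqref{cstar}, $\lambda c^\star=4K$. Apply \eqref{w1} with $w=u$ and $\psi=\min(e^{\lambda x},e^{\lambda(2r-x)})$, use Gr\"onwall's lemma, and let $r\to+\infty$. This shows that
\[
\xi(t)=\max\left(x_0,\frac1\lambda\ln\int e^{\lambda x}T(t)^2\right)
\]
is finite and satisfies
\begin{equation}\label{xi}
\lambda\xi(t)\le C+2Kt+\frac{\lambda^2}8\int_0^tb^2 .
\end{equation}

The Cauchy--Schwarz inequality gives $\int_{\{x>\xi(t)\}}T(t)\le C$. The difference $\Phi(T(t))-\Phi(T(0))$ is nonpositive for $x<-x_0$, and at most $\min(T(t),1/2)$ elsewhere. So Lemma \ref{lem:diss} gives
\[
\int_0^t\|\nabla T\|^2\le\frac m2\,\xi(t)+C .
\]
By the energy inequality and \eqref{force}, $(\int_0^t\|\nabla u\|^2)^{1/2}\le R\sqrt{\xi(t)}+C$. With $\sigma=\xi(t)/t$, it follows that
\[
\left(\frac1t\int_0^tb^2\right)^{1/2}\le B(\sigma)+Ct^{-1/2}.
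\]
Dividing \eqref{xi} by $2Kt$, we find
\[
\frac{2\sigma}{c^\star}\le1+\frac{(B(\sigma)+Ct^{-1/2})^2}{B(c^\star)^2}+\frac Ct .
\]
Now $B\ge2$, and $B(\sigma)^2/\sigma$ is decreasing in $\sigma$. Whenever $\sigma\ge c^\star$, the right-hand side is thus at most $1+(1+o(1))\sigma/c^\star$ as $t\to+\infty$. Hence $\limsup\xi(t)/t\le c^\star$. The result follows from $\int_{\{x>ct\}}T(t)^2\le e^{\lambda(\xi(t)-ct)}$. \qed

\section{Proof of Theorem \ref{thm:mono}}

The first four subsections apply to both types of reaction. We fix a truncation length $a>0$, a finite-dimensional subspace $W\subset\mathcal V$, and a period $\ell$ of $\Sigma$ with $L/\ell\in\N$. The case $\ell\ne L$ is needed only in Section 6. Let $\Pi$ be the orthogonal projection of $V$ onto $W$.

For $c>0$, set $\tau=\ell/c$. A function $z$ on $[0,\tau]\times\Sigma$ is called \emph{pulsating} if $z(\tau,x+\ell,y)=z(0,x,y)$. An exponent $\lambda>0$ is called \emph{admissible} if $\lambda B(c)^2<8c$. Unless stated otherwise, constants are independent of $a$, $W$ and $\ell$.

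\subsection{Systems with frozen coefficients}

\begin{lem}\label{lem:frozen}
Let $c>0$ and $\beta\in[0,1]$. Let $\gamma:(0,\tau)\times\Sigma\to[0,g_0]$ be measurable and vanish for $x>a$. Let $w\in L^2(0,\tau;W)$ satisfy $\av{\|\nabla w\|^2}\le R^2c$.

Then, for any admissible $\lambda$, the problem
\begin{equation}\label{frozen}
\partial_tT+w\cdot\nabla T-\Delta T=\gamma(1-T),\qquad\partial_{\mathbf n}T=0
\end{equation}
has a unique pulsating solution with $T-\beta\in C([0,\tau];L^2_\lambda)\cap L^2(0,\tau;H^1_\lambda)$. It takes values in $[\beta,1]$ and does not depend on $\lambda$. With this $T$, equation \eqref{oseen} has a unique pulsating solution $u\in C([0,\tau];H)\cap L^2(0,\tau;V)$. Moreover,
\begin{equation}\label{bounds}
\av{\|\nabla T\|^2}\le\frac{mc}2,\qquad\av{\int\gamma(1-T)}\le mc,\qquad\av{\|\nabla u\|^2}\le R^2c,
\end{equation}
and $\sup_t\|u(t)\|^2\le C(c+\ell)$.
\end{lem}

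\begin{proof}
Minkowski's inequality gives $\av{b^2}\le B(c)^2$. Since $w\in L^2_tL^\infty$, the Cauchy problem for $z=T-\beta$ is well posed in $L^2_\lambda$. By the maximum principle, it preserves the closed set $\{0\le z\le1-\beta\}$.

Apply \eqref{w1} to the difference of two solutions, for which $hz\le0$. We find that the map $z(0,\cdot)\mapsto z(\tau,\cdot+\ell e_1)$ multiplies squared distances in $L^2_\lambda$ by at most
\[
\exp\left(\frac{\lambda^2B(c)^2}8\,\tau-\lambda c\tau\right)<1 .
\]
It therefore has a unique fixed point, which lies in the above set. A bounded element of $L^2_\lambda$ belongs to $L^2_{\lambda'}$ for $0<\lambda'<\lambda$, so the fixed point does not depend on $\lambda$.

As $T$ is pulsating, for any continuous $F:[0,1]\to[0,+\infty)$ we have
\[
\int\psi_r\big(F(T(\tau))-F(T(0))\big)=\int\big(\psi_r(x+\ell)-\psi_r(x)\big)F(T(0))\le m\ell\max F .
\]
Indeed, the difference $\psi_r(x+\ell)-\psi_r(x)$ is nonnegative for $x<-\ell/2$ and nonpositive elsewhere, and its integral over $\{x<-\ell/2\}$ equals $\int_{\{|x|<\ell/2\}}\psi_r\le m\ell$. Lemma \ref{lem:diss} now gives the first two bounds in \eqref{bounds}.

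By \eqref{force}, the right-hand side of \eqref{oseen} belongs to $L^2(0,\tau;V')$. The Cauchy problem for this linear equation is well posed in $H$, and
\[
\frac12\frac d{dt}\|u\|^2+\nu\|\nabla u\|^2\le C_2|\rho|\,\|\nabla T\|\,\|\nabla u\| .
\]
By Poincar\'e's inequality, differences of solutions decay exponentially. So there is a unique pulsating solution. Averaging the last inequality gives the third bound in \eqref{bounds}. Integrating it from a time at which $\|u\|^2\le\av{\|u\|^2}$ gives the bound on $\sup_t\|u\|^2$.
\end{proof}

\subsection{The truncated nonlinear system}
An \emph{approximate front with parameters $(c,\beta)$} is a pair $(T,u)$ given by Lemma \ref{lem:frozen} whose frozen coefficients satisfy
\[
w=\Pi u,\qquad\gamma=g_0\one_{\{x<-a\}}+g(T)\one_{\{|x|<a\}} .
\]
Its reaction term $\gamma(1-T)$ equals $f(T)$ for $|x|<a$, and is at least $f(T)$ for $x<-a$.

\begin{prop}\label{prop:fixed}
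Let $s\in[0,1]\mapsto(c(s),\beta(s))\in(0,+\infty)\times[0,1]$ be continuous, and let
\[
\mathcal N=\av{\int\varphi(x-ct)\,T^2}.
\]
Assume either that $\varphi=\one_{(0,L)}$, or that $\beta\equiv0$ and $\varphi(x)=e^{\lambda x}$ with $\lambda$ admissible for every $c(s)$. Let $N_0\in\R$. Assume that all approximate fronts satisfy $\mathcal N<N_0$ when $s=0$, and $\mathcal N>N_0$ when $s=1$.

Then, for some $s\in(0,1)$, there is an approximate front with $\mathcal N=N_0$.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of triples
\[
(s,\kappa,v)\in[0,1]\times L^\infty((0,1)\times\Sigma)\times L^2(0,1;V)
\]
with $0\le\kappa\le g_0$ and $\|v\|_{L^2(0,1;V)}\le R$. We use the weak-$*$ topology for $\kappa$ and the weak topology for $v$. Then $\mathcal K$ is convex, compact and metrizable.

Given such a triple, apply Lemma \ref{lem:frozen} with $c=c(s)$, $\beta=\beta(s)$, and
\[
w(t)=\sqrt c\,\Pi v(t/\tau),\qquad\gamma(t)=g_0\one_{\{x<-a\}}+\kappa(t/\tau)\one_{\{|x|<a\}} .
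\]
Map the triple to
\[
\Big(P(s+N_0-\mathcal N),\ g(T(\tau\,\cdot)),\ u(\tau\,\cdot)/\sqrt c\Big),
\]
where $P$ is the projection of $\R$ onto $[0,1]$. By \eqref{bounds}, this map sends $\mathcal K$ into itself.

To prove continuity, take a convergent sequence in $\mathcal K$ and rescale time to $[0,1]$. Let $\lambda'$ be admissible along the whole path. For fixed $a$ and $\ell$, the contraction ratio in Lemma \ref{lem:frozen} is uniformly smaller than $1$. With \eqref{w2}, this bounds the functions $T-\beta$ in $L^\infty_tL^2_{\lambda'}\cap L^2_tH^1_{\lambda'}$.

Lemma \ref{lem:compact} applies, since the rescaling only multiplies the time derivatives by a convergent factor. Any limit is a pulsating solution of the limiting frozen problem. By uniqueness, the whole sequence converges. Thus $g(T)$ converges weakly-$*$ and $u$ converges weakly. The number $\mathcal N$ converges too. In the exponential case, we choose $\lambda'>\lambda$ to make the tails uniformly small.

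The Schauder--Tychonoff theorem gives a fixed point. It is an approximate front with $s=P(s+N_0-\mathcal N)$. The assumptions exclude $s=0$ and $s=1$, so $\mathcal N=N_0$.
\end{proof}

The next lemma plays the role of the exponential super-solution of \cite{GN}.

\begin{lem}\label{lem:fast}
Let $c>c^\star$ and $0<\lambda\le4\sqrt K/B(c)$. There is $C=C(c,\lambda)$ such that all approximate fronts with parameters $(c,0)$ satisfy
\[
\sup_{0\le t\le\tau}\int e^{\lambda x}T(t)^2\le Ce^{-\lambda a}.
\]
\end{lem}

\begin{proof}
Let $\Lambda=4\sqrt K/B(c)$. Since $c>\sqrt KB(c)$, this exponent is admissible and $\delta=\Lambda c-4K$ is positive. By \eqref{w1}, $E=\int e^{\Lambda x}T^2$ satisfies
\[
E'\le\left(\frac{\Lambda^2b^2}8+2K\right)E+Ce^{-\Lambda a}.
\]
The mean of the coefficient of $E$ is at most $4K$. As $T$ is pulsating,
\[
e^{\Lambda c\tau}E(0)=E(\tau)\le e^{4K\tau}\big(E(0)+C\tau e^{-\Lambda a}\big).
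\]
Hence $\delta E(0)\le Ce^{-\Lambda a}$. Since $\tau\le L/c$, Gr\"onwall's lemma gives $\int e^{\Lambda(x+a)}T^2\le C$ on $[0,\tau]$. We conclude by using $\lambda\le\Lambda$ where $x>-a$, and $T\le1$ where $x<-a$.
\end{proof}

\subsection{Removing the truncation}
Fix an increasing sequence of finite-dimensional spaces $W_j\subset\mathcal V$ whose union is dense in $V$. Approximate fronts and their coefficients are extended to $t\in\R$ by the rule $z(t+\tau,x+\ell,y)=z(t,x,y)$.

\begin{prop}\label{prop:limit}
Let $(T_j,u_j)$ be approximate fronts with $W=W_j$, $a_j\to+\infty$ and $c_j\to c>0$. Assume either that $\ell_j=L$, or that $\Sigma$ is straight and $\ell_j=L/j$.

Then a subsequence converges in $L^2_\loc(\R\times\overline\Sigma)$ to a weak solution $(T,u)$ that satisfies \eqref{puls} and $\av{\int f(T)}\le mc$. In the second case, $(T,u)$ depends only on $(x-ct,y)$.
\end{prop}

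\begin{proof}
The bounds of Lemma \ref{lem:frozen} allow us to apply Lemma \ref{lem:compact} on every compact time interval. On any compact subset of $\R\times\overline\Sigma$, the reaction term equals $f(T_j)$ for large $j$. It remains to identify the weak limit of the drifts $w_j$.

On $(i\tau_j,(i+1)\tau_j)$ we have $w_j=S^{-1}\Pi_jSu_j$, where $S$ is the translation $v\mapsto v(\cdot+i\ell_je_1)$. For $\phi\in C_c(\R;V)$, it follows that
\[
|(w_j-u_j,\phi)_V|\le\|\nabla u_j\|\,\|\nabla(\Pi_j-\mathrm{Id})S\phi\| .
\]
On the support of $\phi$ the shifts $i\ell_j$ are bounded, so the fields $S\phi(t)$ stay in a compact subset of $V$. The projections $\Pi_j$ converge to the identity uniformly on compact sets. Therefore $w_j\rightharpoonup u$, and $(T,u)$ is a weak solution.

The bound on $\av{\int f(T)}$ follows from \eqref{bounds} and Fatou's lemma. Finally, $(T_j,u_j)$ is invariant under $(t,x)\mapsto(t+s/c_j,x+s)$ for all $s\in\ell_j\mathbb Z$. This gives \eqref{puls} and, in the second case, invariance of the limit for all $s\in\R$.
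\end{proof}

Quantities of the form $\int\varphi(x-c_jt)F(T_j)$ are $\tau_j$-periodic. Their means can thus be computed on $(0,L/c_j)$. In both cases these means pass to the limit, provided $\varphi$ is piecewise continuous with compact support and $F$ is continuous.

\subsection{Upstream and downstream limits}

\begin{prop}\label{prop:ends}
The solution given by Proposition \ref{prop:limit} is a pulsating front. Its limits satisfy $f(\theta_\pm)=0$ and
\begin{equation}\label{balance}
mc\,(\theta_--\theta_+)=\av{\int f(T)}.
\end{equation}
\end{prop}

\begin{proof}
Let $\zeta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$. For $i\in\mathbb Z$, set $\zeta_i=\zeta(x-ct-iL)$ and
\[
\Theta_i=\av{\int\partial_x\zeta_i\,\big(cT-u_1T+\partial_xT\big)} .
\]
Test the equation for $T$ with $\zeta_i-\zeta_k$ and average over a period. This gives
\[
\Theta_i-\Theta_k=\av{\int(\zeta_i-\zeta_k)f(T)} .
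\]
Hence $\Theta_i$ has limits $\Theta_{\pm\infty}$ as $i\to\pm\infty$, and $\Theta_{-\infty}-\Theta_{+\infty}=\av{\int f(T)}$.

By Lemma \ref{lem:compact}, the translates $T(t,x+iL,y)$ are relatively compact in $L^2_\loc$. As $i\to\pm\infty$, the translates of $u$, $\nabla T$ and $f(T)$ tend to $0$ in $L^1_\loc$, by integrability. So any limit point is constant in space. By the equation, it is also constant in time. Its value $\theta$ satisfies $f(\theta)=0$.

Since $\av{\int\partial_x\zeta_i}=m$, we also have $mc\,\theta=\Theta_{\pm\infty}$. The limit point is therefore unique at each end, and \eqref{balance} holds.
\end{proof}

\subsection{End of the proof}
Let $f$ be monostable, let $c\ge c^\star$, and set $c_j=c+1/j$. We apply Proposition \ref{prop:fixed} with $W=W_j$, $\ell=L$, the path $s\mapsto(c_j,s)$, $\varphi=\one_{(0,L)}$ and $N_0=mL/2$.

For $s=1$, we have $T\equiv1$ and $\mathcal N=mL$. For $s=0$, Lemma \ref{lem:fast} gives $\mathcal N<N_0$ if $a=a_j\ge j$ is large enough. We thus obtain approximate fronts with $\mathcal N=mL/2$. Propositions \ref{prop:limit} and \ref{prop:ends} give a pulsating front with speed $c$ such that
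\begin{equation}\label{half}
\av{\int_{\{0<x-ct<L\}}T^2}=\frac{mL}2 .
\end{equation}

Suppose that $f(T)=0$ almost everywhere. Then $T$ takes only the values $0$ and $1$. Since $T(t)\in H^1_\loc$, it is constant in space for almost all $t$, and then constant in time by the equation. This contradicts \eqref{half}. Hence $\theta_->\theta_+$ by \eqref{balance}. As both limits are zeros of $f$, we conclude that $\theta_-=1$ and $\theta_+=0$. \qed

\section{Proof of Theorem \ref{thm:ign}}

In this section $f$ is of ignition type and $\beta=0$, and the speed is an unknown. Let $G(s)=\int_0^s\sqrt f$. Choose $C_3=C_3(\Sigma)$ such that $|\overline z'(x)|\le C_3\int_{\omega_x}|\nabla z|$ for all $z$. Set
\[
c_\star=\min\left(2\sqrt K,\frac{G(1)}{2C_3m}\right),\qquad B_0=B(c^\star+1),
\]
\[
M=\left(1+\frac L{c_\star}\right)\exp\left(\left(\frac{B_0^2}4+2K\right)\frac L{c_\star}\right),\qquad
\lambda=\min\left(1,\frac{4\sqrt K}{B_0},\frac{2c_\star}{B_0^2M}\right).
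\]
This exponent is admissible for all $c\in[c_\star,c^\star+1]$. Define
\[
\mathcal E(t)=\int e^{\lambda(x-ct)}T^2,\qquad\mathcal N=\av{\mathcal E}.
\]

\begin{lem}\label{lem:slow}
If $a$ is large enough, all approximate fronts with parameters $(c_\star,0)$ satisfy $\mathcal N>1$.
\end{lem}

\begin{proof}
We work on $(0,\tau)$. By \eqref{bounds}, $1-T(t)$ is integrable on $\{x<-a\}$ for almost all $t$. So $\overline{G(T)}$ tends to $G(1)$ along a sequence of abscissas going to $-\infty$.

On $\{x<a\}$ we have $f(T)\le\gamma(1-T)$. The Cauchy--Schwarz inequality and \eqref{bounds} then give, for all $x_1<a$,
\[
G(1)-\av{\overline{G(T)}(x_1)}\le C_3\av{\int_{\{x<a\}}\sqrt{f(T)}\,|\nabla T|}\le C_3mc_\star\le\frac{G(1)}2 .
\]
Since $G$ vanishes near $0$, it satisfies $G(s)\le Cs^2$. Hence $\av{\int_{\omega_{x_1}}T^2}\ge1/C$ for almost all $x_1<a$. Integrating over $x_1\in(a-1,a)$ yields $\mathcal N\ge e^{\lambda(a-1-L)}/C$.
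\end{proof}

\begin{lem}\label{lem:tight}
There exist $r,\delta>0$ with the following property. If $a$ is large enough, every approximate front with $c\in[c_\star,c^\star+1]$ and $\mathcal N=1$ satisfies
\[
\av{\int_{\{|x-ct|<r\}}f(T)}\ge\delta .
\]
\end{lem}

\begin{proof}
Let
\[
\mathcal D=\int e^{\lambda(x-ct)}|\nabla T|^2,\qquad\mathcal F=\int e^{\lambda(x-ct)}Tf(T)\le K\mathcal E .
\]
The functions $\mathcal E,\mathcal D,\mathcal F$ and $b$ are $\tau$-periodic. By \eqref{w2},
\begin{equation}\label{ign}
\mathcal E'+\lambda c\,\mathcal E+\mathcal D\le\frac{\lambda^2b^2}4\mathcal E+2\mathcal F+\eta,
\end{equation}
where $\eta=Ce^{-\lambda a}$ accounts for the region $\{x<-a\}$. Take $a$ so large that $\eta\le\min(1,\lambda c_\star/4)$.

There is a time at which $\mathcal E\le1$. Since $\lambda\le1$ and $\tau\le L/c_\star$, Gr\"onwall's lemma gives $\mathcal E\le M$ at all times. By the choice of $\lambda$, the first term on the right of \eqref{ign} then has mean at most $\lambda c_\star/2$. Averaging \eqref{ign}, we obtain
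\[
\av{\mathcal D}\le2K+1,\qquad\av{\mathcal F}\ge\frac{\lambda c_\star}8 .
\]

Set $z=e^{\lambda(x-ct)/2}T$. Then $\|z\|^2\le M$ and $\av{\|\nabla z\|^2}\le C$. The inequality $\int z^3\le\|z\|^{3/2}\|z\|_{L^6}^{3/2}$ and Sobolev's inequality give $\av{\int z^3}\le C$.

Since $f$ vanishes near $0$, we have $Tf(T)\le CT^3$. The region $\{x-ct>r\}$ therefore contributes at most $Ce^{-\lambda r/2}$ to $\av{\mathcal F}$. The region $\{x-ct<-r\}$ contributes at most $Ce^{-\lambda r}$. We choose $r$ so that these contributions sum to less than $\lambda c_\star/16$, and take $\delta=e^{-\lambda r}\lambda c_\star/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ign}]
For $j\ge1$, take $W=W_j$ and $\ell=L$. Consider a path of speeds going affinely from $c^\star+1/j$ to $c_\star$. If $a_j\ge j$ is large enough, Lemmas \ref{lem:fast} and \ref{lem:slow} verify the assumptions of Proposition \ref{prop:fixed} with $N_0=1$. We obtain approximate fronts with $\mathcal N=1$ and speeds $c_j\in[c_\star,c^\star+1/j]$.

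Along a subsequence, $c_j\to c\in[c_\star,c^\star]$. Propositions \ref{prop:limit} and \ref{prop:ends} give a pulsating front with speed $c$. By Fatou's lemma it satisfies $\av{\mathcal E}\le1$, so $\theta_+=0$. By Lemma \ref{lem:tight} it satisfies $\av{\int f(T)}\ge\delta$, so $\theta_->0$ by \eqref{balance}. Since $f(\theta_-)=0$, we have $\theta_-\in(0,\theta_0]\cup\{1\}$.
\end{proof}

\section{Proof of Corollary \ref{cor:straight}}

A straight channel has every $\ell>0$ as a period, and the estimates of Sections 4 and 5 are uniform in $\ell\le L$. We therefore repeat both constructions with $\ell_j=L/j$. By Proposition \ref{prop:limit}, the resulting fronts depend only on $(x-ct,y)$. Their profiles, still denoted $(T,u)$, satisfy $u\in V$ and $\nabla T\in L^2(\Sigma)$, and they solve weakly
\[
-\Delta T+(u-ce_1)\cdot\nabla T=f(T),\qquad-\nu\Delta u+\nabla p=T\rho-(u-ce_1)\cdot\nabla u .
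\]

We use the classical local estimates up to a smooth no-slip boundary for the steady Stokes system \cite[Chapter IV]{Ga}: a force in $L^q_\loc$, $1<q<\infty$, gives a velocity in $W^{2,q}_\loc$. Since $n\le3$, the second right-hand side belongs to $L^{3/2}_\loc$. Successively, $u\in W^{2,3/2}_\loc$, then $u\in W^{2,q}_\loc$ for $q<3$, and then for all finite $q$.

The estimates for the Neumann problem now give $T\in W^{2,q}_\loc$ for all finite $q$. Schauder estimates give $T,u\in C^{2,\alpha}$ up to the boundary. All these bounds are invariant under translation in $x$. Thus the solution is classical and uniformly continuous. The local convergence of $T$ to $\theta_\pm$ and the fact that $u\in L^2(\Sigma)$ then give the uniform limits at both ends.

Finally, suppose that $T$ depends only on $x$. Its equation shows that $u_1T'$ is independent of $y$. This function has zero mean on each cross-section, so it vanishes. Testing the fluid equation with $u$ and using \eqref{hydro}, we get
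\[
\nu\|\nabla u\|^2=-\int(\rho'\cdot y)\,T'u_1=0 .
\]
Hence $u=0$ and $T\rho=\nabla p$, which forces $T'\rho'=0$. As $T$ is not constant, $\rho'=0$. \qed

\end{document}
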